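\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\title[Legendrian self-shrinkers]{Sharp rigidity and non-rigidity for complete Legendrian self-shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}

\def\p{\partial}
\def\n{\nabla}
\def\D{\Delta}
\def\d{\delta}
\def\e{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\DD{\mathbb D}
\def\cL{\mathcal L}
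\def\cB{\mathcal B}
\def\cS{\mathcal S}
\def\cA{\mathcal A}
\def\cX{\mathcal X}
\def\jj{\mathbf j}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Chang, Qiu and Zhang proved that a properly immersed Legendrian self-shrinker in
$\R^{2n+1}$ with Legendrian angle bounded on one side is a plane. We weaken both
hypotheses. The same conclusion holds as soon as the self-shrinker avoids one compact band
of height $h_n$ on the cylinder $|w|^2=8n$. We determine the optimal value of $h_n$, which
lies between $2\pi\sqrt{2n}$ and $2\pi\sqrt{2n+4}$. Properness can be replaced by
completeness together with a bound $|B|\leq C(1+\rho)^{1/(4n)}$ for the second fundamental
form in terms of the intrinsic distance. It cannot be replaced by completeness alone: for
$n\geq2$, every nonempty open subset of $\R^{2n+1}$ contains a complete Legendrian
self-shrinker whose curvature grows polynomially. This answers two questions of Chang, Qiu
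and Zhang in the negative.
\end{abstract}

\maketitle

\section{Introduction}

The Legendrian mean curvature flow of Smoczyk \cite{S03} moves a Legendrian submanifold of
a Sasakian manifold with velocity $H-2\theta\xi$, where $\theta$ is the Legendrian angle and
$\xi$ is the Reeb field. Its local model is the Heisenberg group
$\R^{2n+1}=\C^n\times\R$, with coordinates $(w,z)$. A Legendrian immersion
$F:\Sigma^n\to\R^{2n+1}$ which shrinks under the flow by the dilations
$(w,z)\mapsto(\lambda w,\lambda^2z)$ is called a \emph{Legendrian self-shrinker}, and is
characterised by the equation $z=4\theta$. The simplest examples are the \emph{Legendrian
planes} $\mathcal P\times\{c\}$, where $\mathcal P$ is a Lagrangian subspace of $\C^n$ and
$c/4$ is its angle.

Chang, Qiu and Zhang \cite[Theorem A]{CQZ25} proved that a properly immersed Legendrian
self-shrinker is a Legendrian plane if $\theta$ is bounded on one side, that is, if it lies
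in a half-space $\{z\geq c\}$ or $\{z\leq c\}$. This theorem has since been used in the
blow-up analysis of the flow \cite{CQZ26}. They also proved \cite[Theorem D]{CQZ25} that a
properly immersed Legendrian self-shrinker which stays on one side of the cylinder
\begin{equation*}
\mathcal C_n=\{(w,z):|w|^2=8n\}
\end{equation*}
is contained in it, and they asked whether completeness can replace properness in these
two theorems \cite[Remarks 5.8 and 6.5]{CQZ25}. The Lagrangian predecessors of the first
theorem are due to Chau, Chen and Yuan \cite{CCY12} for entire graphs, and to Li, Xu and
Yuan \cite{LXY17} for properly immersed self-shrinkers of zero Maslov class.

In this paper we examine how much of each hypothesis is needed. We call the compact set
$\mathcal C_n\cap\{c\leq z\leq c+h\}$ a \emph{band of height $h$}, and we put
\begin{equation}\label{eqn-hn}
h_n:=8\sup_{b>n/2}\ \int_{n/2}^{b}\Bigl((s/b)^n\,e^{2(b-s)}-1\Bigr)^{-1/2}ds .
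\end{equation}
We shall see that $2\pi\sqrt{2n}\leq h_n\leq2\pi\sqrt{2n+4}$. Let $B$ be the second
fundamental form, and let $\rho$ be the intrinsic distance from a point $o\in\Sigma$. We
consider two alternative conditions on a complete immersion:
\begin{itemize}
\item[(P)] $F$ is proper;
\item[(G)] $|B|\leq C_0(1+\rho)^{1/(4n)}$ for some constant $C_0$.
\end{itemize}
Our main theorem reads as follows.

\begin{thmA}
Let $F:\Sigma^n\to\R^{2n+1}$ be a complete Legendrian self-shrinker satisfying {\rm(P)} or
{\rm(G)}. If the closure of $F(\Sigma)$ is disjoint from some band of height $h_n$, then
$F(\Sigma)$ is a Legendrian plane.

The constant $h_n$ is optimal in every dimension. For each $h<h_n$ there is a non-planar,
properly embedded Legendrian self-shrinker with bounded second fundamental form which is
disjoint from a band of height $h$.
\end{thmA}

Thus the half-space to be avoided in \cite{CQZ25} is replaced by a compact hypersurface of
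the least possible height. No other radius would do, since there are non-planar properly
embedded self-shrinkers contained in $\mathcal C_n$. Theorem A contains both theorems quoted
above, in the following stronger forms.

\begin{corB}
Let $F:\Sigma^n\to\R^{2n+1}$ be a complete Legendrian self-shrinker.
\begin{itemize}
\item[(i)] If {\rm(G)} holds, for instance if $|B|$ is bounded, and $\theta$ is bounded on
one side, then $F(\Sigma)$ is a Legendrian plane.
\item[(ii)] If {\rm(P)} holds and $\theta$ is bounded on one side on the subset
$F^{-1}(\mathcal C_n)$, then $F(\Sigma)$ is a Legendrian plane.
\item[(iii)] If {\rm(P)} holds and the part of $F(\Sigma)$ in a slab $\{c<z<c'\}$ with
$c'-c>h_n$ is nonempty and lies in $\{|w|^2\leq8n\}$ or in $\{|w|^2\geq8n\}$, then
$F(\Sigma)\subset\mathcal C_n$.
\end{itemize}
\end{corB}

One would like to assume nothing but completeness in Theorem A. For $n=1$ this is possible,
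because (P) is then automatic. In all other dimensions it is false.

\begin{thmC}
Let $n\geq2$ and let $O\subset\R^{2n+1}$ be a nonempty open set. There is a complete
Legendrian self-shrinker $F:\Sigma^n\to\R^{2n+1}$ with $F(\Sigma)\subset O$ and
$|B|\leq C(1+\rho)^{41}$. Here $\Sigma$ is the open unit disc $\DD$ if $n=2$, and
$\DD\times S^{n-2}$ if $n\geq3$.
\end{thmC}

Taking for $O$ a small ball off $\mathcal C_n$ answers both questions of \cite{CQZ25} in the
negative. Theorems A and C together show that, for $n\geq2$, rigidity under the condition
$|B|\leq C(1+\rho)^\alpha$ has a critical exponent in the interval $[\frac1{4n},41]$. We do
not determine this exponent, and we do not claim that the examples of Theorem C are embedded.

The proof of Theorem A has two parts. The first, which goes from a band to a half-space, is
a sweeping argument for the image of $\Sigma$ in the $(|w|,z)$-plane. The barriers are the
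profile curves of the equivariant self-shrinkers of Anciaux \cite{Anc06}, which are also the
extremal examples. For self-shrinking hypersurfaces, sweeping by rotational barriers was
used by Cavalcante and Espinar \cite{CE16}, and the Omori--Yau principle was applied to
confinement problems by Pigola and Rimoldi \cite{PR14}. The second part shows that (G) and a
one-sided bound on $\theta$ force properness. The Omori--Yau principle alone only produces
points where $\theta$ is nearly extremal. We find such a point very close to the $z$-axis,
and propagate the smallness of $H$ outwards with polynomial loss. For this we use a version,
weighted by $\theta$, of the computation behind the volume estimate of Cheng and Zhou
\cite{CZ13}.

Theorem C is a result of Calabi--Yau type. Complete bounded holomorphic discs were found by
Jones \cite{Jon79}, minimal ones by Nadirashvili \cite{Nad96}, and holomorphic Legendrian
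ones by Mart\'in, Umehara and Yamada \cite{MUY11}. Recently M{\o}ller \cite{Mol26} obtained
complete bounded minimal hypersurfaces by rotating a disc, and we pass from $n=2$ to
$n\geq3$ by the same device. Our disc starts from an explicit holomorphic curve, given by a
recursion of Rudin--Shapiro type \cite{Rud59} which is familiar from nonlinear Fourier
series \cite{TT12}. The recursion implements Nadirashvili's principle of perturbing
orthogonally to the position vector; see also \cite{AF13}. We correct the curve to a
self-shrinker in a single step. As in Vekua's theory \cite{Vek67} we treat $\zeta$ and
$\bar\zeta$ as independent variables, and we solve the resulting Goursat problem by means of
Young's inequality \cite{You36}. This gives pointwise control of the metric, and hence the
curvature bound.

Section \ref{sec-prelim} fixes the notation and recalls the results we need. Section
\ref{sec-half} treats a one-sided bound under (G). Theorem A and Corollary B are proved in
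Section \ref{sec-band}, and Theorem C in Section \ref{sec-bounded}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Legendrian self-shrinkers}

Our conventions are those of \cite{CQZ25}. With $w_k=x_k+iy_k$, the contact form and the
metric are
\begin{equation*}
\eta=\frac12dz+\frac14\,\mathrm{Im}\sum_k\overline w_k\,dw_k,\qquad
\overline g=\frac14|dw|^2+\eta\otimes\eta .
\end{equation*}
The manifold $\Sigma$ is connected, oriented and without boundary. The angle of a Legendrian
immersion is defined by
\begin{equation}\label{eqn-angle}
F^*(dw_1\wedge\dots\wedge dw_n)=2^ne^{-i\theta}d\mu ,
\end{equation}
and $F$ is a self-shrinker if and only if $\theta=z/4$ is a branch of the angle
\cite[Proposition 3.3]{CQZ25}. Put
\begin{equation*}
f=\frac1{16}|w|^2,\qquad r=2\sqrt f=\frac12|w|,\qquad \cL=\D-\la\n f,\n(\cdot)\ra .
\end{equation*}
On every Legendrian self-shrinker we have \cite[Section 4]{CQZ25}
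\begin{gather}
|\n\theta|=|H|,\qquad |\n f|^2+|\n\theta|^2=f,\qquad \D f=\frac n2-|H|^2,\label{eqn-id1}\\
\cL f=\frac n2-f,\qquad \cL\theta=0 .\label{eqn-id2}
\end{gather}
The map $\frac12w:\Sigma\to\C^n$ is an isometric immersion into Euclidean space, and its
second fundamental form has norm $|B|$. Hence $r$ is $1$-Lipschitz and
$\Ric\geq-C(n)|B|^2$. By \eqref{eqn-id1},
\begin{equation}\label{eqn-gradr}
|\n r|^2=1-\frac{4|H|^2}{r^2}\qquad\text{where } r>0 .
\end{equation}

\begin{thm}[{\cite[Theorem A]{CQZ25}}]\label{thm-CQZ}
A complete properly immersed Legendrian self-shrinker whose angle is bounded on one side is
a Legendrian plane.
\end{thm}

\begin{rem}\label{rem-curves}
For $n=1$, completeness implies (P). Indeed, in terms of arc length, \eqref{eqn-id2} gives
$\theta'=ce^f$ with $c$ constant. If $c\neq0$, then $|\theta'|\geq|c|$ and $z$ is proper. If
$c=0$, then $f''=\frac12$ and $f$ is proper.
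\end{rem}

\subsection{Two analytic tools}

We use the Omori--Yau principle in the following form \cite{CX92}. If $\Sigma$ is complete
with $\Ric\geq-C(1+\rho^2)$ and $u\in C^2(\Sigma)$ is bounded below, then there are points
$p_j$ with $u(p_j)\to\inf u$, $|\n u|(p_j)\to0$ and $\liminf\D u(p_j)\geq0$.

The second tool consists of the standard estimates at the curvature scale. We write
$\cB_s(q)$ for intrinsic balls.

\begin{lem}\label{lem-local}
There is $c_0=c_0(n)\in(0,\frac1{20})$ with the following property. Let $\Sigma$ be a
complete Legendrian self-shrinker, let $K\geq1$ and $r_0=c_0/K$, and suppose that $|B|\leq K$
and $r\leq C_1K$ on $\cB_{1/K}(q)$. Then, with $C=C(n,C_1)$:
\begin{itemize}
\item[(i)] $\frac12|w(p)-w(q)|\geq\frac12d(p,q)$ for $p\in\cB_{10r_0}(q)$, and
\begin{equation*}
C^{-1}r_0^n\leq\Vol\cB_{r_0}(q)\leq\Vol\cB_{10r_0}(q)\leq Cr_0^n ;
\end{equation*}
\item[(ii)] every nonnegative solution of $\cL v=0$ on $\cB_{1/K}(q)$ satisfies
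\begin{equation*}
\sup_{\cB_{10r_0}(q)}\bigl(v+r_0|\n v|\bigr)\leq C\inf_{\cB_{10r_0}(q)}v .
\end{equation*}
\end{itemize}
\end{lem}

\begin{proof}
Dilate the immersion $\frac12w$ by the factor $K$. A neighbourhood of $q$ becomes a graph
over a tangent ball of radius depending only on $n$, with small gradient and bounded second
derivatives. This gives (i). Since $|\n f|\leq\frac12C_1K$, the equation $\cL v=0$ becomes a
uniformly elliptic equation whose leading coefficients are uniformly Lipschitz and whose
first-order coefficients are uniformly bounded. The Harnack inequality and the interior
gradient estimate \cite[Chapters 8 and 9]{GT01} give (ii).
\end{proof}

\section{Rigidity without properness}\label{sec-half}

\begin{thm}\label{thm-half}
Let $F:\Sigma^n\to\R^{2n+1}$ be a complete Legendrian self-shrinker satisfying {\rm(G)}. If
$\theta$ is bounded on one side, then $F(\Sigma)$ is a Legendrian plane.
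\end{thm}

\begin{proof}
By Theorem \ref{thm-CQZ} and Remark \ref{rem-curves}, it suffices to show that $r$ is proper
when $n\geq2$. Choose a sign and a constant so that $\vartheta:=\pm\theta+c\geq0$. Then
$\cL\vartheta=0$ and $|\n\vartheta|=|H|$. We may assume $C_0\geq1$. For large $T$ put
\begin{equation*}
K=C_0(1+3T)^{1/(4n)},\qquad r_0=\frac{c_0}K,\qquad
\e_0=\frac1{4n+1},\qquad R=4\sqrt{n/\e_0}\;K .
\end{equation*}
Then $|B|\leq K$ on $\cB_{3T}(o)$, and $T^{-1}\leq CK^{-4n}$. Throughout the proof, $C$
denotes constants independent of $T$.

\smallskip
\emph{Step 1. There is a point $p$ with}
\begin{equation}\label{eqn-centre}
\rho(p)\leq T,\qquad r(p)\leq\frac{r_0}4,\qquad
\vartheta(p)-\inf_{\cB_{5R}(p)}\vartheta\leq CK^{1-3n} .
\end{equation}
Put $m=n/2$, $t_0=r_0^2/64$, $A=(n+1)^{m+2}$, and
\begin{equation*}
\chi(s)=s-A\max(s,t_0)^{-m} .
\end{equation*}
Then $\chi\geq-CK^n$, and $0<\chi'\leq CK^{n+2}$ on $(t_0,\infty)$. At a point where $f>t_0$
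and $(m+1)|\n f|^2\geq(m+\frac12)f$, equation \eqref{eqn-id2} gives
\begin{equation}\label{eqn-Lchi}
\begin{aligned}
\cL\chi(f)&=m-f+Amf^{-m-1}\Bigl(m-f-(m+1)\frac{|\n f|^2}f\Bigr)\\
&\leq m-f-\frac{Am}2f^{-m-1}\leq-\frac12(1+f) .
\end{aligned}
\end{equation}
The last inequality holds because $(n+1-f)f^{m+1}\leq A$.

Let $\Lambda=\vartheta(o)+1$ and $\kappa=\Lambda'K/T$, where the constant $\Lambda'$ is
chosen below, independently of $T$. By completeness, the function
\begin{equation*}
u=\vartheta+\Lambda\frac{\rho^2}{T^2}+\kappa\chi(f)
\end{equation*}
attains its minimum at some point $p$. From $u(p)\leq u(o)$ we get
$\Lambda\rho(p)^2/T^2\leq\vartheta(o)+C\kappa K^n$. Since $\kappa K^n\to0$, we have
$\rho(p)\leq T$ for large $T$.

Suppose that $f(p)>t_0$. By Calabi's trick we may compute as if $\rho^2$ were smooth at $p$.
Since $\n u(p)=0$ and $\sqrt{f(p)}\geq r_0/8$, we have at $p$
\begin{equation*}
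|\n\vartheta|\leq\frac{2\Lambda}T+\kappa\chi'(f)\sqrt f
\leq\frac{CK^{n+3}}T\sqrt f\leq CK^{3-3n}\sqrt f .
\end{equation*}
So by \eqref{eqn-id1}, the estimate \eqref{eqn-Lchi} holds at $p$ for large $T$. Laplacian
comparison gives $\D\rho^2\leq C(n)(1+K\rho)$, and $|\la\n f,\n\rho^2\ra|\leq2\rho\sqrt f$.
Therefore, at $p$,
\begin{equation*}
0\leq\cL u\leq\Bigl(C(n)\Lambda-\frac{\Lambda'}2\Bigr)\frac KT(1+f) .
\end{equation*}
This is impossible if we fix $\Lambda'>2C(n)\Lambda$. Hence $f(p)\leq t_0$, that is,
$r(p)\leq r_0/4$.

For $q\in\cB_{5R}(p)$ we have $\rho(q)\leq2T$ and $r(q)\leq6R$. Thus $u(q)\geq u(p)$ yields
\begin{equation*}
\vartheta(p)-\vartheta(q)\leq\frac{CK}T+C\kappa(K^2+K^n)\leq CK^{1-3n},
\end{equation*}
which proves \eqref{eqn-centre}.

From now on let $v=\vartheta-\inf_{\cB_{5R}(p)}\vartheta$. Lemma \ref{lem-local} applies to
$v$ at every point of $\cB_{4R}(p)$.

\smallskip
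\emph{Step 2. An increasing family of compact domains.}
By Lemma \ref{lem-local} (ii), on $\cB_{10r_0}(p)$ we have $|H|=|\n v|\leq CK^{2-3n}$, which
is $o(r_0)$ as $T\to\infty$. Hence the inequality
\begin{equation}\label{eqn-good}
4|H|^2<\e_0r^2
\end{equation}
holds on $\cB_{10r_0}(p)\cap\{r\geq r_0\}$. Wherever it holds, $|\n r|^2>1-\e_0$ by
\eqref{eqn-gradr}.

Let $D_{r_0}$ be the closure of the component of $\{r<r_0\}$ containing $p$. By Lemma
\ref{lem-local} (i), $r>r_0$ at distance $3r_0$ from $p$. So
$D_{r_0}\subset\cB_{3r_0}(p)$, and $D_{r_0}$ is a compact domain with smooth boundary.

Consider the trajectories of $\n r/|\n r|^2$ starting on $\p D_{r_0}$, parametrised by the
value of $r$. Let $s_1$ be the supremum of those $s$ for which all these trajectories exist
and satisfy \eqref{eqn-good} up to the level $s$. Their speed is at most $2$, so at the level
$s$ they are within distance $3s$ of $p$. In particular $s_1\geq3r_0$.

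For $s<s_1$, let $D_s$ be the union of $D_{r_0}$ and of the trajectories up to the level $s$.
It is a compact domain with $r=s$ on $\p D_s$, and the outward normal is $\n r/|\n r|$.

If $s_1=\infty$, the proof is finished. Indeed, a path starting at $p$ on which $r<s$ cannot
leave $D_s$, so the domains $D_s$ exhaust $\Sigma$. It follows that $\{r\leq s\}=D_s$ is
compact for every $s\geq r_0$.

\smallskip
\emph{Step 3. For large $T$ we have $s_1=\infty$.}
Suppose not. By completeness the trajectories extend to the level $s_1$, and $D_{s_1}$ is
defined as before. By compactness and the definition of $s_1$, some $q\in\p D_{s_1}$ satisfies
\begin{equation}\label{eqn-bad}
|H|(q)=\frac12\sqrt{\e_0}\,s_1 .
\end{equation}
Since $\rho(q)\leq T+3s_1$, condition (G) gives
\begin{equation*}
|H|(q)\leq\sqrt n\,K+\sqrt n\,C_0(3s_1)^{1/(4n)}
=\frac14\sqrt{\e_0}\,R+\sqrt n\,C_0(3s_1)^{1/(4n)} .
\end{equation*}
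For large $T$ this is incompatible with \eqref{eqn-bad} if $s_1\geq R$. Hence $s_1<R$ and
$D_{s_1}\subset\cB_{3R}(p)$. In particular $v\geq0$ on $D_{s_1}$.

Put $M(s)=\int_{D_s}v\,d\mu$ for $r_0\leq s\leq s_1$. Since $\D v=\la\n f,\n v\ra$,
\begin{equation*}
\la\n f,\n v\ra=\Div\Bigl(\bigl(1-e^{s^2/4-f}\bigr)\n v\Bigr) .
\end{equation*}
The vector field on the right vanishes on $\p D_s$, so $\int_{D_s}\la\n f,\n v\ra\,d\mu=0$.
On $\p D_s$ we have $|\n f|=\frac s2|\n r|\geq\frac s2(1-\e_0)|\n r|^{-1}$. The coarea
formula, the divergence theorem and \eqref{eqn-id1} now give
\begin{equation*}
\frac s2(1-\e_0)M'(s)\leq\int_{\p D_s}v|\n f|=\int_{D_s}v\,\D f\,d\mu\leq\frac n2M(s) .
\end{equation*}
Note that $n/(1-\e_0)=n+\frac14$, and that $M(r_0)\leq Cr_0^nv(p)$ by Lemma \ref{lem-local}.
Hence
\begin{equation*}
M(s_1)\leq Cr_0^n\,v(p)\,(s_1/r_0)^{n+1/4} .
\end{equation*}

Let $q'$ be the point at the level $s_1-r_0$ on the trajectory through $q$. The ball
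$\cB_{r_0}(q')$ lies in $\cB_{3r_0}(q)$. It also lies in $D_{s_1}$, because $r<s_1$ on it.
By Lemma \ref{lem-local},
\begin{equation*}
r_0|H|(q)\leq C\inf_{\cB_{r_0}(q')}v\leq Cr_0^{-n}M(s_1)\leq Cv(p)(s_1/r_0)^{n+1/4} .
\end{equation*}
Using $s_1/r_0\leq CK^2$ and \eqref{eqn-centre}, we obtain
\begin{equation*}
\frac{|H|(q)}{s_1}\leq Cr_0^{-2}\,v(p)\,(s_1/r_0)^{n-3/4}
\leq CK^{2}K^{1-3n}K^{2n-3/2}=CK^{3/2-n} .
\end{equation*}
As $n\geq2$, this contradicts \eqref{eqn-bad} for large $T$.
\end{proof}

\section{A sharp band theorem}\label{sec-band}

In this section $a=n/2$, so that $\mathcal C_n=\{f=a\}$.

\subsection{The profile equation}

For $b\geq a$, let $\psi_b$ be the solution of
\begin{equation}\label{eqn-ode}
\psi''=(1+\psi'^2)\Bigl(\frac a\psi-1\Bigr),\qquad \psi(0)=b,\quad\psi'(0)=0 .
\end{equation}
It has the first integral
\begin{equation}\label{eqn-first}
1+\psi_b'^2=(\psi_b/b)^n\,e^{2(b-\psi_b)} .
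\end{equation}
Thus $\psi_b$ stays in a compact subset of $(0,\infty)$, has bounded derivative, and is an
even function defined on all of $\R$.

Let $b>a$. Since $\psi_b$ is strictly concave as long as $\psi_b>a$, it reaches the value $a$
at a first time $\ell(b)>0$, with negative slope. Hence $\ell$ is continuous. By
\eqref{eqn-first}, $\ell(b)$ is the integral in \eqref{eqn-hn}, so that
\begin{equation*}
h_n=8L,\qquad L:=\sup_{b>a}\ell(b) .
\end{equation*}

\begin{lem}\label{lem-L}
We have $\frac\pi2\sqrt a\leq L\leq\frac\pi2\sqrt{a+1}$. Equivalently,
$2\pi\sqrt{2n}\leq h_n\leq2\pi\sqrt{2n+4}$.
\end{lem}

\begin{proof}
As $b\downarrow a$, the functions $(\psi_b-a)/(b-a)$ converge locally uniformly to
$\cos(t/\sqrt a)$. This gives the lower bound.

For the upper bound, put $u=\psi_b-a$ and $y=-\psi_b\psi_b'/u$ on $[0,\ell(b))$. The
Cauchy--Schwarz inequality gives $\psi_b^2=(u+a)^2\leq(1+a)(u^2+a)$. Hence, by
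\eqref{eqn-ode},
\begin{equation*}
y'=1+\psi_b'^2\,\frac{u^2+a}{u^2}\geq1+\frac{y^2}{1+a},\qquad y(0)=0 .
\end{equation*}
Since $y$ is finite on $[0,\ell(b))$, it follows that $\ell(b)\leq\frac\pi2\sqrt{1+a}$.
\end{proof}

\subsection{The maximum principle and band rigidity}

Let $\cS\subset[0,\infty)\times\R$ be the closure of the image of the map
$(f,\theta):\Sigma\to\R^2$. We write $(s,t)$ for the points of $\R^2$. The map
$(w,z)\mapsto(|w|^2/16,z/4)$ is proper, so $\cS$ is the image under this map of the closure
of $F(\Sigma)$. The next lemma says that $\cS$ satisfies the differential equation in
\eqref{eqn-ode} in the viscosity sense.

\begin{lem}\label{lem-touch}
Let $F$ be a complete Legendrian self-shrinker which is proper or satisfies
$|B|\leq C(1+\rho)$. Let $(s_0,t_0)\in\cS$, and let $\psi$ be smooth near $t_0$ with
$\psi(t_0)=s_0$. Fix a sign, and suppose that $\pm(s-\psi(t))\geq0$ for all $(s,t)\in\cS$
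near $(s_0,t_0)$. Then
\begin{equation*}
\pm\Bigl(a-s_0-\frac{s_0\,\psi''(t_0)}{1+\psi'(t_0)^2}\Bigr)\geq0 .
\end{equation*}
\end{lem}

\begin{proof}
Let $0\leq\phi\leq1$ be a cut-off function equal to $1$ near $(s_0,t_0)$ and with
sufficiently small support. Put
\begin{equation*}
G=\phi\cdot\Bigl(\pm(s-\psi(t))+|(s,t)-(s_0,t_0)|^4\Bigr)+1-\phi,\qquad u=G(f,\theta) .
\end{equation*}
Then $\inf u=0$, and $(f,\theta)\to(s_0,t_0)$ along every minimising sequence. There is a
minimising sequence $p_j$ with $|\n u|(p_j)\to0$ and $\liminf\D u(p_j)\geq0$. Indeed, if $F$
is proper the infimum is attained, and otherwise we apply the Omori--Yau principle.

By \eqref{eqn-id1}, $|\n f|$ and $|\n\theta|$ are bounded along this sequence. Hence
$\liminf\cL u(p_j)\geq0$, and the quartic term contributes only $o(1)$ to $\n u$ and to
$\cL u$. It follows that $|\n f-\psi'(t_0)\n\theta|\to0$, and \eqref{eqn-id1} gives
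$|\n\theta|^2\to s_0/(1+\psi'(t_0)^2)$. Finally, by \eqref{eqn-id2},
\begin{equation*}
\cL u=\pm\bigl(a-f-\psi''(\theta)|\n\theta|^2\bigr)+o(1)
\end{equation*}
along the sequence. Passing to the limit proves the lemma.
\end{proof}

\begin{pro}\label{pro-band}
Let $F$ be as in Lemma \ref{lem-touch}. If the closure of $F(\Sigma)$ is disjoint from the
band $\mathcal C_n\cap\{c\leq z\leq c+h_n\}$, then $z\neq c+\frac12h_n$ everywhere on
$\Sigma$.
\end{pro}

\begin{proof}
Translate the variable $t$ so that the band corresponds to the segment $\{a\}\times[-L,L]$.
Lemma \ref{lem-touch} is unaffected by this. Since $\cS$ is closed, there is $\d>0$ such that
\begin{equation}\label{eqn-gap}
\cS\cap\bigl([a-2\d,a+2\d]\times[-L,L]\bigr)=\emptyset .
\end{equation}
We must show that $\cS$ contains no point $(s_1,0)$.

Suppose first that it contains such a point with $s_1<a$. Put $k=\pi/(2L)$, so that
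$k^2a\leq1$ by Lemma \ref{lem-L}. On the compact set $\cS_-=\cS\cap([0,a]\times[-L,L])$ the
function $\cos(kt)/(a-s)$ is continuous. It attains a positive maximum $1/\lambda$ at a point
$(s_0,t_0)$, and there $s_0<a$ and $|t_0|<L$. Thus $\cS_-$ is a neighbourhood of $(s_0,t_0)$
in $\cS$. On it we have $s\leq\psi(t):=a-\lambda\cos(kt)$, with equality at $(s_0,t_0)$.
Since $\psi''(t_0)=k^2(a-s_0)$, Lemma \ref{lem-touch} gives
\begin{equation*}
a-s_0\leq\frac{k^2s_0(a-s_0)}{1+\psi'(t_0)^2}<a-s_0 ,
\end{equation*}
a contradiction.

Suppose now that $s_1>a$. For $b>a$ consider the compact sets
\begin{equation*}
\Omega_b=\bigl\{(s,t):\ |t|\leq\ell(b),\ a\leq s\leq\psi_b(t)+\d\bigr\},
\end{equation*}
which depend continuously on $b$. They contain $(s_1,0)$ for large $b$. By \eqref{eqn-gap}
and $\ell(b)\leq L$, they are disjoint from $\cS$ for $b\leq a+\d$. So there is a least $b$
for which $\Omega_b$ contains a point $(s_0,t_0)$ of $\cS$.

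By \eqref{eqn-gap} we have $s_0>a+2\d$. Hence $\psi_b(t_0)>a$ and $|t_0|<\ell(b)$. No point
of $\cS$ near $(s_0,t_0)$ satisfies $s<\psi_b(t)+\d$, for such a point would belong to
$\Omega_{b'}$ for some $b'<b$. In particular $s_0=\psi_b(t_0)+\d$. Lemma \ref{lem-touch},
applied to $\psi_b+\d$, and \eqref{eqn-ode} give
\begin{equation*}
0\leq a-s_0-s_0\Bigl(\frac a{s_0-\d}-1\Bigr)=-\frac{a\d}{s_0-\d} ,
\end{equation*}
again a contradiction.
\end{proof}

\begin{proof}[Proof of the rigidity assertion in Theorem A]
By Proposition \ref{pro-band} the function $z=4\theta$ omits a value. Since $\Sigma$ is
connected, $\theta$ is bounded on one side. Apply Theorem \ref{thm-CQZ} under (P), and
Theorem \ref{thm-half} under (G).
\end{proof}

\begin{proof}[Proof of Corollary B]
Part (i) is Theorem \ref{thm-half}. In (ii) the set $F(\Sigma)$ is closed and avoids a band
of height $h_n$, so Theorem A applies.

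In (iii), $F(\Sigma)$ is not a Legendrian plane, because a Legendrian plane which meets the
slab lies in it and has points strictly on both sides of $\mathcal C_n$. By Theorem A there
is a point $p$ with $f(p)=a$ and $c<z(p)<c'$. For a suitable sign, $u=\pm(f-a)$ is
nonnegative near $p$, and $\cL u=-u$ by \eqref{eqn-id2}. The strong maximum principle shows
that $u$ vanishes near $p$. Unique continuation \cite{Aro57} gives $u\equiv0$.
\end{proof}

\subsection{Examples and sharpness}

The following examples are the Legendrian lifts of the self-shrinkers of Anciaux
\cite{Anc06} and, for $n=1$, of Abresch and Langer \cite{AL86}. They appear with a different
parametrisation in \cite[Section 6.3]{CQZ25}.

\begin{exa}\label{exa-anciaux}
Let $b\geq a$ and $\psi=\psi_b$. Let $\beta'=-1/(2\psi)$ and $\gamma=4\sqrt\psi\,e^{i\beta}$.
Define
\begin{equation*}
F_b(t,e)=\bigl(\gamma(t)e,\ 4t\bigr),\qquad t\in\R,\quad e\in S^{n-1}\subset\R^n,
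\end{equation*}
where for $n=1$ we take only $e=1$. Then $F_b^*\eta=(2+4\psi\beta')dt=0$. The pull-back of
$dw_1\wedge\dots\wedge dw_n$ is $\gamma^{n-1}\gamma'\,dt\wedge d\mu_{S^{n-1}}$, and
$\gamma'=\gamma(\psi'-i)/(2\psi)$. By \eqref{eqn-angle} and \eqref{eqn-ode},
\begin{equation*}
\frac{d\theta}{dt}=-n\beta'-\frac{\psi''}{1+\psi'^2}=\frac a\psi-\Bigl(\frac a\psi-1\Bigr)=1 .
\end{equation*}
For a suitable value of $\beta(0)$ we get $\theta=t=z/4$, so $F_b$ is a Legendrian
self-shrinker. It is a proper embedding, since the height determines $t$, and it is not a
plane. Its second fundamental form is bounded, since $\psi$, $1/\psi$, $\psi'$ and $\psi''$
are bounded.
\end{exa}

Along $F_b$ we have $f=\psi_b(z/4)$. For $b=a$ the image lies in $\mathcal C_n$. For $b>a$ it
is disjoint from $\mathcal C_n\cap\{|z|<4\ell(b)\}$. Given $h<h_n$, choose $b$ with
$8\ell(b)>h$. Then $F_b$ avoids a band of height $h$, which completes the proof of Theorem A.

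\section{Complete bounded self-shrinkers}\label{sec-bounded}

We write $\jj(u_1,u_2)=(-\overline u_2,\overline u_1)$ on $\C^2$. Thus $\jj^2=-1$ and
$\jj i=-i\jj$. The vector $\jj u$ is Hermitian orthogonal to $u$, and $\det(u,\jj u)=|u|^2$.

Fix $p=7/4$. The $p$-variation of a function $\phi$ on an interval is the supremum of
$(\sum_k|\phi(t_{k+1})-\phi(t_k)|^p)^{1/p}$ over all finite increasing sequences $(t_k)$ in
the interval. For a function $\phi$ on $\DD$, let $[\phi]$ be the supremum of the
$p$-variations of $\phi$ along the radii of $\DD$.

\subsection{A complete bounded holomorphic disc}

\begin{lem}\label{lem-disc}
There is a bounded holomorphic immersion $\Gamma:\DD\to\C^2$ with $[\Gamma]<\infty$ such that
the metric $|\Gamma'||d\zeta|$ is complete and
\begin{equation}\label{eqn-growth}
\frac1{(1-|\zeta|)^2|\Gamma'(\zeta)|^2}\leq C\bigl(1+d(\zeta)\bigr)^{41},
\end{equation}
where $d$ is the distance from $0$ in this metric.
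\end{lem}

\begin{proof}
Put $N_0=0$ and, for $k\geq1$,
\begin{equation*}
N_k=(k!)^2,\qquad \alpha_k=k^{-7/12},\qquad b_k=k^{-1/4}\alpha_k=k^{-5/6} .
\end{equation*}
Starting from $U_1=(1,0)$, define
\begin{equation*}
V_k(\zeta)=\jj\,U_k(1/\bar\zeta),\qquad P_k=\zeta^{N_k}V_k,\qquad U_{k+1}=U_k+\alpha_kP_k .
\end{equation*}
By induction, $U_k$ is a polynomial in $\zeta$ and $V_k$ is a polynomial in $1/\zeta$, both
of degree at most $N_{k-1}$. So $P_k$ is a polynomial with exponents in $[N_k/2,N_k]$.

On the unit circle $V_k=\jj U_k$, so that $|U_{k+1}|^2=(1+\alpha_k^2)|U_k|^2$. Since
$\sum\alpha_k^2<\infty$, on the unit circle we have
\begin{equation}\label{eqn-circle}
1\leq|U_k|=|V_k|\leq C,\qquad |\det(V_k,V_{k+1})|=\alpha_k|U_k|^2\geq\alpha_k .
\end{equation}
Bernstein's inequality and the maximum principle give
\begin{equation}\label{eqn-bern}
|\zeta P_k'|\leq CN_k|\zeta|^{N_k/2},\qquad |\zeta V_k'|\leq CN_{k-1}|\zeta|^{-N_{k-1}}
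\qquad(0<|\zeta|\leq1) .
\end{equation}
We set
\begin{equation*}
\Gamma_0=\sum_{k\geq1}b_kP_k=\sum_{k\geq1}k^{-1/4}(U_{k+1}-U_k) .
\end{equation*}

Let $\Gamma^{(m)}$ be the part of the sum with $2^m\leq k<2^{m+1}$. Summation by parts gives
$\sup|\Gamma^{(m)}|\leq C2^{-m/4}$. By \eqref{eqn-bern}, the image of a radius under $P_k$
has uniformly bounded length, so its image under $\Gamma^{(m)}$ has length at most
$C2^{m/6}$. Therefore
\begin{equation*}
[\Gamma^{(m)}]^p\leq C2^{-m(p-1)/4}\,2^{m/6}=C2^{-m/48} .
\end{equation*}
Summing over $m$ shows that $\Gamma_0$ is bounded and that $[\Gamma_0]<\infty$.

We now bound $|\Gamma_0'|$ from below. Let $k$ be large, and let $\zeta=e^{-\d}\omega$ with
$|\omega|=1$ and
\begin{equation}\label{eqn-annulus}
1/N_{k+1}\leq\d\leq1/N_k .
\end{equation}
Put $x=N_{k+1}\d\geq1$. By \eqref{eqn-bern}, the terms of $\zeta\Gamma_0'$ with index less
than $k$ contribute $O(N_{k-1})$. The terms with index $m\geq k+2$ contribute at most
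\begin{equation*}
C\sum_{m\geq k+2}N_me^{-N_m/(2N_{k+1})}\leq CN_{k+1}e^{-k^2/4}\leq CN_{k-1} .
\end{equation*}
For $m=k$ and $m=k+1$ we have $N_{m-1}\d\leq1$, and the second inequality in \eqref{eqn-bern}
yields
\begin{equation*}
\zeta P_m'(\zeta)=\zeta^{N_m}\bigl(N_mV_m(\omega)+O(N_mN_{m-1}\d+N_{m-1})\bigr) .
\end{equation*}
Altogether,
\begin{equation*}
\zeta\Gamma_0'(\zeta)=AV_k(\omega)+A'V_{k+1}(\omega)+O\bigl(N_{k-1}+b_{k+1}N_kxe^{-x}\bigr),
\end{equation*}
with scalars $A,A'$ satisfying $|A|\geq b_kN_k/e$ and $|A'|=b_{k+1}N_{k+1}e^{-x}$.

By \eqref{eqn-circle}, the main term has norm at least $c\,\alpha_k(|A|+|A'|)$ for some
$c>0$. The error is $O((|A|+|A'|)/k)$. Indeed, $N_{k-1}=N_k/k^2\leq C|A|/k$, and the second
error term is at most $|A'|/k$ if $x\leq k$, and at most $C|A|/k$ if $x\geq k$. Since
$1/k=o(\alpha_k)$, we conclude that
\begin{equation}\label{eqn-low1}
|\Gamma_0'|\geq c\,k^{-17/12}N_k\qquad\text{on the annulus \eqref{eqn-annulus}} .
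\end{equation}
If moreover $\d\geq1/(2N_k)$, then $x\geq k^2/2$ and $|A'|=o(|A|)$. Hence
\begin{equation}\label{eqn-low2}
|\Gamma_0'|\geq c\,k^{-5/6}N_k\qquad\text{for } 1/(2N_k)\leq\d\leq1/N_k .
\end{equation}

The set $\Gamma_0'(\DD)$ has measure zero in $\C^2$. Choose a vector $E$ outside it, and put
$\Gamma=\Gamma_0-\zeta E$. This is a bounded immersion with $[\Gamma]<\infty$, and it still
satisfies \eqref{eqn-low1} and \eqref{eqn-low2} for large $k$, with a smaller $c$.

A curve crossing the annulus in \eqref{eqn-low2} has length at least $ck^{-5/6}$ in the
metric $|\Gamma'||d\zeta|$. Therefore $1+d\geq ck^{1/6}$ on the annulus \eqref{eqn-annulus},
and the metric is complete. On the same annulus, \eqref{eqn-low1} gives
$(1-|\zeta|)|\Gamma'|\geq ck^{-41/12}$. These two estimates imply \eqref{eqn-growth}.
\end{proof}

\subsection{A Banach algebra on the bidisc}

Let $\cX$ be the space of holomorphic functions $\phi$ on $\DD$ with
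\begin{equation*}
\|\phi\|:=\sup_\DD|\phi|+\sup_\DD\frac{|\phi'|}{|\Gamma'|}+[\phi]<\infty .
\end{equation*}
It is a unital Banach algebra which contains the two components of $\Gamma$.

Young's inequality \cite{You36} states that, since $p<2$, any two $C^1$ functions on an
interval $[t_1,t_2]$ satisfy
\begin{equation*}
\Bigl|\int_{t_1}^{t_2}\bigl(\phi-\phi(t_1)\bigr)d\psi\Bigr|
\leq C_p\,\mathrm{var}_p(\phi)\,\mathrm{var}_p(\psi),
\end{equation*}
where $\mathrm{var}_p$ is the $p$-variation on $[t_1,t_2]$. So for $\phi,\psi\in\cX$, the
integral of $\phi\,d\psi$ over a radial segment is bounded by $C\|\phi\|$ times the
$p$-variation of $\psi$ on that segment. The $p$-th power of the $p$-variation is
superadditive, and $|\phi\psi'|\leq\|\phi\|\|\psi\||\Gamma'|$. Hence
\begin{equation}\label{eqn-volterra}
\Bigl\|\int_0^\zeta\phi\,d\psi\Bigr\|\leq C\|\phi\|\,\|\psi\|\qquad(\phi,\psi\in\cX) .
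\end{equation}

Let $\cA$ be the space of holomorphic functions on $\DD\times\DD$ of the form
\begin{equation*}
\Phi(\zeta,\tau)=\sum_{k=1}^\infty\phi_k(\zeta)\,\overline{\psi_k(\bar\tau)},\qquad
\phi_k,\psi_k\in\cX,\quad \sum_k\|\phi_k\|\|\psi_k\|<\infty ,
\end{equation*}
normed by the infimum of the last sum over all such representations. Put
\begin{gather*}
\Phi^*(\zeta,\tau)=\overline{\Phi(\bar\tau,\bar\zeta)},\\
I_1(\Phi,\Psi)=\int_0^\zeta(\Phi\,\p_\zeta\Psi)(\zeta',\tau)\,d\zeta',\qquad
I_2(\Phi,\Psi)=\int_0^\tau(\Phi\,\p_\tau\Psi)(\zeta,\tau')\,d\tau' .
\end{gather*}
On the diagonal $\{\tau=\bar\zeta\}$, the function $\Phi^*$ is the complex conjugate of
$\Phi$.

\begin{lem}\label{lem-algebra}
The space $\cA$ is a unital Banach algebra, and $*$ is an isometric conjugate-linear
automorphism of it. The bilinear maps $I_1,I_2:\cA\times\cA\to\cA$ and the linear map
$\Phi\mapsto\Phi(0,\tau)$ are bounded. Moreover,
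\begin{equation}\label{eqn-pointwise}
|\Phi|\leq\|\Phi\|,\qquad |\p_\zeta\Phi|\leq\|\Phi\|\,|\Gamma'(\zeta)|,\qquad
|\p_\tau\Phi|\leq\|\Phi\|\,|\Gamma'(\bar\tau)| .
\end{equation}
\end{lem}

\begin{proof}
The series converge uniformly, so they may be multiplied, differentiated and integrated term
by term. It therefore suffices to check each bound on single products
$\phi(\zeta)\overline{\psi(\bar\tau)}$. On two such products, $I_1$ acts by the integral in
\eqref{eqn-volterra} in the first variable and by multiplication in the second, and $I_2$
acts in the opposite way. The other bounds are immediate from the definition of the norm of
$\cX$. Finally, $\cA$ is complete because every absolutely convergent series in $\cA$
converges, as one sees by concatenating representations of its terms.
\end{proof}

\subsection{Legendrian discs with prescribed angle}

We write $\zeta=s+it$.

\begin{pro}\label{pro-prescribed}
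Let $\gamma$ be a real-valued real-analytic function defined near a point
$q\in\C^2\times\R$, and let $O$ be a neighbourhood of $q$. There is a Legendrian immersion
$(w,z):\DD\to O$ such that
\begin{equation}\label{eqn-CR}
\p_tw=e^{i\gamma(w,z)}\,\jj\,\p_sw
\end{equation}
and, for some constant $C$,
\begin{equation}\label{eqn-bounds}
C^{-1}|\Gamma'|\leq|\p_sw|\leq C|\Gamma'|,\qquad |D^2w|\leq C(1-|\zeta|)^{-2} .
\end{equation}
In particular $w$ is conformal, and $dw_1\wedge dw_2=e^{i\gamma(w,z)}|\p_sw|^2ds\wedge dt$.
\end{pro}

\begin{proof}
The left translations of the Heisenberg group preserve $\eta$ and act on $w$ by
translations. The rotation $(w,z)\mapsto(e^{ic}w,z)$ preserves $\eta$ and adds $2c$ to the
phase in \eqref{eqn-CR}. We may therefore assume that $q=0$ and $\gamma(0)=0$.

We use the isometric coordinates $u=(u_1,u_2)=(x_1+ix_2,\ y_1-iy_2)$ on $\C^2$. The map
$w\mapsto\jj w$ becomes $u\mapsto iu$, and the map $w\mapsto iw$ becomes $u\mapsto\jj u$. So
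\eqref{eqn-CR} reads $\p_tu=(\cos\gamma+\sin\gamma\,\jj)\,i\,\p_su$. With
$\mu=\tan(\gamma/2)$, this is $(1-\mu\jj)\p_tu=(1+\mu\jj)\,i\,\p_su$, or equivalently the
first of the equations
\begin{equation}\label{eqn-system}
\p_{\bar\zeta}u=\mu\,\jj\,\p_\zeta u,\qquad dz=\frac12\mathrm{Re}(u_2\,du_1-u_1\,du_2) .
\end{equation}
The second equation is the Legendrian condition.

For $u\in\cA^2$, put $v=u^*$ and consider the holomorphic $1$-form
\begin{equation*}
\sigma=\frac14(u_2\,du_1-u_1\,du_2+v_2\,dv_1-v_1\,dv_2)
\end{equation*}
on $\DD\times\DD$. Let $Z(\zeta,\tau)$ be the integral of $\sigma$ from $(0,0)$ to $(0,\tau)$
and then on to $(\zeta,\tau)$, and put $z[u]=\frac12(Z+Z^*)$. By Lemma \ref{lem-algebra},
$u\mapsto z[u]$ is a bounded real-quadratic map $\cA^2\to\cA$.

The function $\tan(\gamma/2)$ is a convergent power series in $(u,\overline u,z)$ without
constant term. For small $\|u\|$, substituting $(u,v,z[u])$ in this series gives an element
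$\mu[u]\in\cA$. It depends on $u$ in a Lipschitz way, and $\mu[0]=0$. Also
$\mu[u]^*=\mu[u]$, because these two holomorphic functions agree on the diagonal.

Consider the equation
\begin{equation}\label{eqn-fixed}
u=\e\,\Gamma(\zeta)+\bigl(-I_2(\mu[u],v_2),\ I_2(\mu[u],v_1)\bigr) .
\end{equation}
On the ball $\|u\|\leq2\e\|\Gamma\|$ of $\cA^2$, the last term has norm $O(\e^2)$ and
Lipschitz constant $O(\e)$. For small $\e>0$ the contraction principle gives a solution, and
\begin{equation}\label{eqn-close}
\|u-\e\Gamma\|+\|z[u]\|\leq C\e^2 .
\end{equation}

Write $\mu=\mu[u]$. Differentiating \eqref{eqn-fixed} in $\tau$, and then applying $*$, we get
\begin{equation}\label{eqn-goursat}
\begin{aligned}
\p_\tau u_1&=-\mu\,\p_\tau v_2,&\qquad \p_\tau u_2&=\mu\,\p_\tau v_1,\\
\p_\zeta v_1&=-\mu\,\p_\zeta u_2,&\qquad \p_\zeta v_2&=\mu\,\p_\zeta u_1 .
\end{aligned}
\end{equation}
It follows that
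\begin{equation*}
dv_2\wedge dv_1=\mu\,(\p_\zeta u_1\,\p_\tau v_1+\p_\zeta u_2\,\p_\tau v_2)\,d\zeta\wedge d\tau
=-du_2\wedge du_1 .
\end{equation*}
Hence $\sigma$ is closed, and $dZ=\sigma$.

Now restrict to the diagonal $\tau=\bar\zeta$, where $v=\overline u$ and
$z[u]=\mathrm{Re}\,Z$. The first line of \eqref{eqn-goursat} and the identity $dZ=\sigma$
become the two equations \eqref{eqn-system}. By \eqref{eqn-pointwise} and \eqref{eqn-close},
for small $\e$ the image lies in $O$ and
\begin{equation*}
|\p_\zeta u-\e\Gamma'|+|\p_{\bar\zeta}u|\leq C\e^2|\Gamma'| .
\end{equation*}
This gives the first estimate in \eqref{eqn-bounds}, and shows that the map is an immersion.
The second estimate is Cauchy's inequality for the bounded holomorphic map $u$ on the bidisc.
\end{proof}

\begin{proof}[Proof of Theorem C]
The group $SU(n)$ preserves $\eta$ and $dw_1\wedge\dots\wedge dw_n$, so it maps Legendrian
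self-shrinkers to Legendrian self-shrinkers. It acts transitively on the spheres of $\C^n$.
We may therefore assume that $O$ contains a point $(w_1^0,0,\dots,0,z^0)$.

Choose a small $w_2^0>0$ and a small bounded neighbourhood $O'$ of $(w_1^0,w_2^0,z^0)$ in
$\C^2\times\R$ with the following properties: $\mathrm{Re}\,w_2>w_2^0/2$ on $O'$, and
$(w_1,w_2e,z)\in O$ for all $(w_1,w_2,z)\in O'$ and all $e\in S^{n-2}\subset\R^{n-1}$. Apply
Proposition \ref{pro-prescribed} in $O'$ with
\begin{equation*}
\gamma=-\frac z4-(n-2)\arg w_2 ,
\end{equation*}
and put
\begin{equation*}
F(\zeta,e)=\bigl(w_1(\zeta),\ w_2(\zeta)\,e,\ z(\zeta)\bigr),\qquad
\zeta\in\DD,\quad e\in S^{n-2} .
\end{equation*}
For $n=2$ we take only $e=1$.

The image of $F$ lies in $O$, and $F$ is Legendrian because $e\cdot de=0$. The pull-back of
the holomorphic volume form of $\C^n$ is
\begin{equation*}
w_2^{n-2}\,dw_1\wedge dw_2\wedge d\mu_{S^{n-2}}
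=e^{-iz/4}\,|w_2|^{n-2}|\p_sw|^2\,ds\wedge dt\wedge d\mu_{S^{n-2}} .
\end{equation*}
By \eqref{eqn-angle}, $\theta=z/4$, so $F$ is a Legendrian self-shrinker.

The induced metric is $\frac14(|\p_sw|^2|d\zeta|^2+|w_2|^2g_{S^{n-2}})$. By
\eqref{eqn-bounds} it is uniformly equivalent to $|\Gamma'|^2|d\zeta|^2+g_{S^{n-2}}$. Hence it
is complete, and $1+d(\zeta)\leq C(1+\rho)$.

Finally, the second fundamental form of $(w_1,w_2e)$ is the normal part of its second
derivatives. The components which involve a spherical direction are bounded by $C/|w_2|$,
and the others by $C|D^2w|/|\p_sw|^2$. By \eqref{eqn-bounds} and \eqref{eqn-growth},
\begin{equation*}
|B|\leq C+\frac C{(1-|\zeta|)^2|\Gamma'|^2}\leq C(1+\rho)^{41} .\qedhere
\end{equation*}
\end{proof}

\begin{rem}
For a Lagrangian immersion $\frac12w$ into $\C^n$ with single-valued angle $\theta$,
normalised as in \eqref{eqn-angle}, the Euclidean self-shrinker equation says exactly that
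$(w,4\theta)$ is Legendrian. Theorem \ref{thm-half} therefore shows that a complete
Lagrangian self-shrinker of zero Maslov class, with angle bounded on one side and satisfying
(G), is a plane. No assumption of properness or of volume growth is needed. On the other
hand, the projections of the examples of Theorem C are complete bounded Lagrangian
self-shrinkers whose angle has arbitrarily small oscillation. So properness cannot be
weakened to completeness in the theorem of Li, Xu and Yuan \cite{LXY17} when $n\geq2$, even
for almost calibrated self-shrinkers.
\end{rem}

\end{document}
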